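\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\bD{\mathbf{D}}
\def\bE{\mathbf{E}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\ol{\overline}
\def\wh{\widehat}
\def\lb{\llbracket}
\def\rb{\rrbracket}
\def\ssm{\smallsetminus}
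\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Galois deformation spaces with no geometric points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a number field, $k$ a finite field of characteristic $p>2n^2$, and $\ol\rho:\Gal(\ol F/F)\to\GL_n(k)$ a representation with large image which is unobstructed at the places above $p$. Assume $[F(\mu_p):F]=p-1$, and exclude the case where $n=2$, $F$ is totally real and $\ol\rho$ is totally odd. We prove that for a suitable finite set of ramified primes, the universal deformation space of $\ol\rho$, with no condition imposed at $p$, has an irreducible component of the expected dimension which contains no geometric point. In particular, geometric points are not Zariski dense in the spectrum of the deformation ring. The main step is local: the de Rham points of all weights and all inertial types are simultaneously avoided by an $\m$-adically open set of formal subschemes, in the smallest codimension that a dimension count allows.
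\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{Density of modular points}
Let $F$ be a number field with absolute Galois group $\Gamma_F$, let $k$ be a finite field of characteristic $p$, and put $\O=W(k)$. Fix $n\geq2$, an absolutely irreducible representation
\[ \ol\rho:\Gamma_F\to\GL_n(k), \]
and a lift $\nu:\Gamma_F\to\O^\times$ of its determinant. For a sufficiently large finite set of places $S$, Mazur's ring $R_S$ \cite{mazur} classifies the deformations of $\ol\rho$ with determinant $\nu$ which are unramified outside $S$. A $\ol\Z_p$-point of $R_S$ is \textbf{geometric} if it is de Rham at every place above $p$. These are the only points which can come from motives, and the only ones expected to come from algebraic automorphic forms.

When $F=\Q$, $n=2$ and $\ol\rho$ is odd, Gouv\^ea--Mazur \cite{gm} and B\"ockle \cite{bockle} showed under mild hypotheses that modular points are Zariski dense in every component of the deformation space. There are similar theorems for polarized representations \cite{chenevier,allen,hms}, and crystalline points are Zariski dense in local deformation spaces \cite[\S6]{bip}. This paper shows that for $R_S$ itself, density is a feature of the odd case alone.

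\subsection{Numerology}
Let $\g^0$ be the space of trace zero matrices over $k$, with the adjoint action of $\Gamma_F$. The expected relative dimension of $R_S$ and the \textbf{defect} of $\ol\rho$ are
\[ r=[F:\Q](n^2-1)-\sum_{v\mid\infty}h^0(\Gamma_{F_v},\g^0),\qquad
 l_0=\sum_{v\mid\infty}h^0(\Gamma_{F_v},\g^0)-[F:\Q]\frac{n(n-1)}2. \]
Both are non-negative. We have $l_0=0$ exactly when $n=2$, $F$ is totally real, and $\det\ol\rho(c)=-1$ for every complex conjugation $c$. In that case we call $\ol\rho$ \textbf{odd}.

The geometric points with given regular Hodge--Tate weights and given inertial types form a space of expected dimension $-l_0$. If $l_0>0$, each such space should usually be empty. However, there are infinitely many weights and types, and the count says nothing about their union.

\subsection{Non-odd cases}
Calegari and Mazur \cite[\S7]{cm} constructed nearly ordinary families of two-dimensional representations over imaginary quadratic fields in which few points have parallel weight. Childers \cite{childers} extended this to reductive groups over CM fields. These arguments place the points of parallel weight in a proper \textit{rigid analytic} subvariety. As Loeffler \cite{loeffler} pointed out, this does not bound their Zariski closure in the spectrum of the deformation ring: the zeros of $\log(1+T)$ are Zariski dense in $\Spec\Z_p\lb T\rb$. For Hida families of Bianchi forms, Serban \cite{serban} overcame the difficulty with a $p$-adic Manin--Mumford theorem. All of these works concern the nearly ordinary locus, where weights and inertial types can be read off from a family of characters.

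For deformation rings with no condition at $p$, Calegari \cite[\S5]{even2} found two-dimensional examples with no geometric points. His representations are even at a real place, and the proof plays this off against potential automorphy. No such obstruction is available over a totally complex field. We know of no earlier non-density theorem for geometric points in $\Spec R_S$ in that case, or for $n\geq3$.

\subsection{The main theorem}

\begin{thm}\label{mainthm}
Let $p>2n^2$, let $F$ be a number field with $[F(\mu_p):F]=p-1$, and let $\Sigma$ be a finite set of places containing those above $p\infty$ and those at which $\ol\rho$ or $\nu$ is ramified. Assume the following.
\begin{enumerate}
\item $\ol\rho(\Gamma_F)\supseteq\SL_n(k)$.
\item $H^2(\Gamma_{F_v},\g^0)=0$ for all $v\mid p$.
\item $\ol\rho$ is not odd. (This is automatic if $n\geq3$ or if $F$ has a complex place.)
\end{enumerate}
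Then there are a finite set $S\supseteq\Sigma$ and an irreducible component $\Spec R$ of $\Spec R_S$ such that $R$ is regular, $R$ is flat over $\O$ of relative dimension $r$, and no $\ol\Z_p$-point of $R$ is geometric.

In fact, for every $\ol\Z_p$-point $\rho$ of $R$ there is a place $v\mid p$ such that $\rho|_{\Gamma_{F_v}}$ is not congruent modulo $p\ol\Z_p$ to any de Rham representation.
\end{thm}

The theorem applies even when $\ol\rho$ has geometric lifts, for instance when it comes from an elliptic curve over an imaginary quadratic field (Example~\ref{e-curve}). Its proof uses neither automorphic forms nor Hodge symmetry.

\begin{cor}\label{maincor}
Under the hypotheses of Theorem~\ref{mainthm}, the following hold.
\begin{itemize}
\item There is a set $S$ for which the geometric points are not Zariski dense in $\Spec R_S[1/p]$.
\item There is a set $S$ for which the universal deformation space with unrestricted determinant has an irreducible component, flat over $\O$, with no geometric point.
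\end{itemize}
\end{cor}

In particular, these components contain no motivic point. When $F$ is a CM field they contain no point attached to a regular algebraic cuspidal automorphic representation, since such points are de Rham \cite{ahtw}.

\subsection{The method}
We first refine the method of Ramakrishna to show that a component of $\Spec R_S$ can be made to approximate a prescribed family of local representations to any finite order (Theorem~\ref{approx}). For this to be useful, the property of containing no de Rham point must be visible at some finite order. That is the content of our main local result, of which the following is a sample.

\begin{thm}\label{localintro}
Let $p$ be odd and $K/\Q_p$ finite. Suppose that the universal lifting ring $R$ of a representation $\Gamma_K\to\GL_n(k)$ is a power series ring over $\O$, and put $d=n^2+[K:\Q_p]n(n-1)/2$. Then there are $f_0,\dots,f_d\in\m_R$ and $N\geq1$ such that, whenever $f_i'\equiv f_i\pmod{\m_R^N}$ for all $i$, no common zero of $f_0',\dots,f_d'$ is de Rham.
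\end{thm}

Here $d$ is the dimension of a single potentially semistable locus of regular weight \cite{kisin}. Thus $d+1$ equations suffice to avoid all of these loci at once, although their union is Zariski dense.

To prove this, we reduce a de Rham representation modulo $p$, regard a uniformizer of its coefficient field as a variable $T$, and lift to a family over a disc. We show that the Sen weights of this family at a Gauss point are governed by the inertial type of the original representation, uniformly in its Hodge--Tate weights (Theorem~\ref{weights}). This has two consequences. First, the inertial type bounds the distance of a de Rham point from the reduced Emerton--Gee stack, and this gives $d$ of the equations. Second, the Sen polynomial yields a function $g$ whose valuation at the remaining de Rham points is never that of $p$. The last equation is $p=g$.

\begin{rmk}
The set $S$ is chosen in the course of the proof, and we make no claim about every $S$. We also do not show that our component lies in the spectrum of a Hecke algebra, as a ``big $R=\mathbb T$'' theorem would imply. We treat $\GL_n$ rather than a general reductive group, as in \cite{childers}, because we use the dimension of the reduced Emerton--Gee stack. See \cite{lin} for partial results on that dimension for other groups.
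\end{rmk}

\subsection{Organization}
Section~\ref{notation} fixes notation, and Section~\ref{deftheory} sets up the global deformation problems. Section~\ref{rammethod} proves the approximation theorem. Sections~\ref{sen}--\ref{complexity} are local. Section~\ref{sen} gives uniform estimates in Sen theory, Section~\ref{types} compares Sen weights with inertial types, and Section~\ref{complexity} makes the link with the Emerton--Gee stack. Section~\ref{absence} proves the results stated above, and Section~\ref{examples} gives examples.

\section{Basic notation}\label{notation}

The prime $p$ is always odd, and all representations are continuous. We write $\Gamma_{F,S}$ for the Galois group of the maximal extension of $F$ unramified outside $S$, $\kappa$ for the cyclotomic character, and $h^i$ for $\dim_kH^i$. Frobenius elements are arithmetic. The category of complete local Noetherian $\O$-algebras with residue field $k$ is $\mathcal C_\O$.

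Valuations are written $\val$, with $\val p=1$ on $\ol\Q_p$. The valuation of a matrix is the minimum of the valuations of its entries, and a congruence modulo $p^\epsilon$ means that the difference has valuation at least $\epsilon$. A \textbf{point} of $R\in\mathcal C_\O$ is a local $\O$-algebra map $x:R\to\O_E$, with $E\subset\ol\Q_p$ finite over $\Q_p$. For an ideal $\fa\subset R$ we put $\val\fa(x)=\min_{f\in\fa}\val f(x)$.

\section{Deformation theory}\label{deftheory}

\subsection{Introduction}
In this section and the next we assume the hypotheses of Theorem~\ref{mainthm}, except for (3). All lifts have determinant $\nu$. We use the language of deformation conditions and Selmer groups as in \cite[\S3]{pat} and \cite[\S3]{childers}. The trace form identifies $\g^0(1)$ with the Tate dual of $\g^0$.

\subsection{Representations with large image}
Since $p>2n^2$, the following facts hold (see \cite{mano}). The $\F_p[\SL_n(k)]$-module $\g^0$ is irreducible, with endomorphism ring $k$. The group $\SL_n(k)$ and the Lie algebra $\g^0$ are perfect. We have $H^1(\SL_n(k),\g^0)=0$, and $\SL_n(\O/p^2)\to\SL_n(k)$ does not split.

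Taking commutators and $n$th powers shows that the image of $(\ol\rho,\ol\kappa)$ in $\PGL_n(k)\times\F_p^\times$ contains $\PSL_n(k)\times(\F_p^\times)^n$. Let $u$ generate the group $(\F_p^\times)^n$ of $n$th powers. Its order is at least $2n$. We can therefore choose $\sigma_0,\sigma_1\in\Gamma_F$ with $\ol\kappa(\sigma_0)=\ol\kappa(\sigma_1)=u$ such that $\ol\rho(\sigma_0)$ is scalar and $\ol\rho(\sigma_1)=\diag(t_1,\dots,t_n)$, where
\[ t_1/t_2=u,\qquad t_i/t_2=u^{2i-3}\quad(i\geq3). \]
The $t_i$ are distinct, and $t_i/t_j=u$ only for $(i,j)=(1,2)$. Replacing $\sigma_1$ by a limit of its powers, we assume that its profinite order is prime to $p$.

Let $M_0$ be the field cut out by $\ol\rho$ and $\ol\kappa$. Let $M$ be the field cut out by $\kappa$ and all lifts of $\ol\rho$. Call a lift $\Gamma_{F,S}\to\GL_n(A)$ \textbf{full} if the map $R_S\to A$ is surjective. Part (2) of the next lemma goes back to Boston \cite{boston}.

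\begin{lem}\label{image}
\begin{enumerate}
\item If $\phi_1,\dots,\phi_j\in H^1(\Gamma_F,\g^0(1))$ are linearly independent, then they define a surjection $\Gamma_M\to\g^0(1)^j$.
\item Let $\rho$ be a full lift to an Artinian ring $A$. Let $Y\in\g^0$, and let $\epsilon\in\m_A$ satisfy $\epsilon\m_A=0$. Then there is $\sigma\in\Gamma_{M_0}$ with $\kappa(\sigma)=1$ and $\rho(\sigma)=1+\epsilon Y$. If $\epsilon\in\m_A^2$, then $\sigma$ can be taken in $[\Gamma_{M_0},\Gamma_{M_0}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $\sigma_0$ is central in $\Gal(M_0/F)$ and acts on $\g^0(1)$ by the scalar $u\neq1$. Hence $H^1(\Gal(M_0/F),\g^0(1))=0$, and $\Gamma_{M_0}\to\g^0(1)^j$ is surjective by irreducibility. The $\Gamma_F$-composition factors of $\Gal(M/M_0)$ are trivial or isomorphic to $\g^0$, and $\sigma_0$ acts trivially on them. So $\Gal(M/M_0)$ and $\g^0(1)^j$ have no nonzero common equivariant quotient.

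(2) Let $\Pi=\rho([\Gamma_F,\Gamma_F])\subset\SL_n(A)$. It maps onto $\SL_n(k)$. Suppose first that $\m_A^2=0$. Then $\Pi$ meets the kernel of reduction in $1+\g^0\otimes U$ for a subspace $U\subset\m_A$. If $U\neq\m_A$, we can pass to a quotient $\O/p^2$ or $k[\epsilon]$ of $A$ over which $\Pi\cong\SL_n(k)$. The first case is impossible. In the second, $\Pi$ is conjugate to the constant subgroup $\SL_n(k)$. As $\rho(\Gamma_F)$ normalizes $\Pi$, the deformation is then trivial, contrary to fullness. So $U=\m_A$.

For general $A$, taking successive commutators now shows that $\Pi$ contains the congruence subgroup of level $\m_A$ in $\SL_n(A)$, and that the commutator subgroup of the latter is the congruence subgroup of level $\m_A^2$.
\end{proof}

\subsection{Ramakrishna primes}
Call $\sigma\in\Gamma_F$ \textbf{nice} if it agrees with $\sigma_1$ on $M_0$. For nice $\sigma$ and a lift $\rho$ to $A$, let $t_i'\in A$ be the eigenvalue of $\rho(\sigma)$ lifting $t_i$. For $\psi\in H^1(\Gamma_F,\g^0)$ put
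\[ a(\rho,\sigma)=\frac{t_1'}{\kappa(\sigma)t_2'}-1\in\m_A,\qquad a(\psi,\sigma)=\psi(\sigma)_{11}-\psi(\sigma)_{22}\in k. \]
If $\epsilon\in\m_A$ and $\epsilon\m_A=0$, then $a((1+\epsilon\psi)\rho,\sigma)=a(\rho,\sigma)+\epsilon a(\psi,\sigma)$. Since $\sigma_1$ has order prime to $p$,
\begin{equation}\label{teich}
a(\rho,\sigma_1)=0\quad\text{and}\quad a(\psi,\sigma_1)=0\qquad\text{for all }\rho,\psi.
\end{equation}

A \textbf{Ramakrishna prime} is a prime $w\notin\Sigma$ together with a choice of decomposition group and of a nice Frobenius element $\sigma_w$ in it. We write $a_w(\cdot)=a(\cdot,\sigma_w)$, also for local lifts and classes. Every lift of $\ol\rho|_{\Gamma_{F_w}}$ can be conjugated so that $\sigma_w$ acts diagonally. The tame relation and induction on length then show that a generator of tame inertia acts by $1+bE_{12}$, subject only to
\begin{equation}\label{ab}
b\cdot a_w(\rho)=0.
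\end{equation}
The quotient of $H^1(\Gamma_{F_w},\g^0)$ by its unramified subspace is a line. It is dual to the unramified subspace of $H^1(\Gamma_{F_w},\g^0(1))$, on which $\phi\mapsto\phi(\sigma_w)_{21}$ is a coordinate.

\subsection{Local deformation conditions}
A \textbf{level} is the union $S$ of $\Sigma$ and finitely many Ramakrishna primes. For $v\in S$ we define a liftable condition $\P_v$, with tangent space $L_v$.

If $v\mid p\infty$, then $\P_v$ consists of all lifts. If $v$ is a Ramakrishna prime, then $\P_v$ is the condition $a_v(\rho)=0$.

At the remaining $v\in\Sigma$ we start from the minimally ramified lifts of \cite[\S2.4.4]{cht}. They are defined there after enlarging $k$, but the condition is canonical and so descends. As $p\nmid n$, each such lift has a unique twist by a residually trivial character which has determinant $\nu$, and $\P_v$ consists of these twists. The lifting ring of $\P_v$ is smooth of relative dimension $n^2-1$. This is the dimension of the generic fiber of the full lifting ring \cite[Lemma 1.3.2]{blggt}, so $\P_v$ is an irreducible component of the space of all lifts.

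For $v\nmid p\infty$ we have $\dim L_v=h^0(\Gamma_{F_v},\g^0)$.

\subsection{Dual Selmer}
Let $R_S^\P$ be the quotient of $R_S$ defined by these conditions. Write $H^1_\P(S)\subset H^1(\Gamma_{F,S},\g^0)$ for the Selmer group and $H^1_{\P^\perp}(S)\subset H^1(\Gamma_{F,S},\g^0(1))$ for the dual Selmer group. Wiles's formula gives
\begin{equation}\label{wiles}
h^1_\P(S)-h^1_{\P^\perp}(S)=r,
\end{equation}
and $R_S^\P$ is the quotient of a power series ring over $\O$ in $h^1_\P(S)$ variables by at most $h^1_{\P^\perp}(S)$ relations \cite[\S3]{pat}.

\section{The method of Ramakrishna}\label{rammethod}

\subsection{Introduction}
We now add Ramakrishna primes so as to prescribe $R_S^\P$ to finite order, together with the local behavior of its universal deformation. The \v Cebotarev theorem does not control the value of a new class at its own ramified prime. The idea of handling this with several primes at once is due to Khare, Larsen and Ramakrishna \cite{klr}. Khare and Ramakrishna \cite{kr} used it to approximate prescribed rings in the odd two-dimensional case.

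\subsection{Classes with prescribed local behavior}
For a level $S$, let $M_S\subset M$ be the field cut out by $\mu_{p^2}$ and the universal deformation over $R_S/\m^2_{R_S}$. The next two lemmas have the following input:
\begin{itemize}
\item a level $S$, a nice element $\sigma$, and $z\in\bigoplus_{v\in S}H^1(\Gamma_{F_v},\g^0)$;
\item a finite Galois extension $M'/F$, unramified outside $S$, with $M_S\subset M'\subset M$.
\end{itemize}

\begin{lem}\label{oneprime}
There are infinitely many Ramakrishna primes $w$ such that $\sigma_w=\sigma$ on $M'$ and such that some $\xi\in H^1(\Gamma_{F,S\cup w},\g^0)$ is ramified at $w$ and restricts to $z$ on $S$.
\end{lem}

\begin{proof}
By Lemma~\ref{image}(1) and the \v Cebotarev theorem, there are infinitely many $w$ with $\sigma_w=\sigma$ on $M'$ and
\[ \phi(\sigma_w)_{21}=\sum_{v\in S}\langle z_v,\phi\rangle_v\qquad\text{for all }\phi\in H^1(\Gamma_{F,S},\g^0(1)). \]
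Choose a ramified class $z_w$ with $\langle z_w,\phi\rangle_w=-\phi(\sigma_w)_{21}$ for all unramified local classes $\phi$. Then $(z,z_w)$ annihilates $H^1(\Gamma_{F,S},\g^0(1))$. By Poitou--Tate duality it comes from a global class, up to an unramified class at $w$.
\end{proof}

\begin{lem}\label{manyprimes}
For each $\lambda\in k$ there are a finite set $Q$ of new Ramakrishna primes, one further such prime $w$, and $\xi\in H^1(\Gamma_{F,S\cup Q\cup w},\g^0)$ with the following properties.
\begin{enumerate}
\item On $M'$ we have $\sigma_w=\sigma$, and $\sigma_q=\sigma_1$ for $q\in Q$.
\item The class $\xi$ restricts to $z$ on $S$ and is ramified at every prime of $Q\cup w$. Moreover $a_w(\xi)=\lambda$, and $a_q(\xi)=0$ for $q\in Q$.
\item The subspace of $H^1(\Gamma_{F,S\cup Q\cup w},\g^0)$ on which all the $a_q$, $q\in Q$, vanish is $H^1(\Gamma_{F,S},\g^0)\oplus k\xi$.
\end{enumerate}
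\end{lem}

\begin{proof}
By a \textit{block} we mean a nonempty finite set $Q$ of new primes with $\sigma_q=\sigma_1$ on $M'$, together with classes $\xi_q\in H^1(\Gamma_{F,S\cup q},\g^0)$, ramified at $q$ and trivial on $S$, such that the matrix $(a_q(\xi_{q'}))_{q,q'\in Q}$ is invertible.

To construct a block, take $q_1$ and $\xi_1$ from Lemma~\ref{oneprime}, applied to $\sigma_1$ and the zero class. If $a_{q_1}(\xi_1)\neq0$ we are done. Otherwise, note that $\xi_1$ maps $\Gamma_{M'}$ onto $\g^0$, since $\xi_1$ is ramified at $q_1$ and $M'$ is not. So there is $\sigma'$ equal to $\sigma_1$ on $M'$ with $a(\xi_1,\sigma')=1$. Apply Lemma~\ref{oneprime} to $S\cup q_1$ and $\sigma'$, prescribing zero on $S$ and an unramified class with $a_{q_1}=1$ at $q_1$. The resulting pair of primes has matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$.

Choose disjoint blocks $Q_c$ indexed by $c\in k$, and put $\xi_c=\sum_{q\in Q_c}\xi_q$. By considering inertia groups we see that the $\xi_c$ map $\Gamma_{M'}$ onto $\prod_c\g^0$. Choose $\sigma'$ equal to $\sigma$ on $M'$ with $a(\xi_c,\sigma')=c$ for every $c$. Apply Lemma~\ref{oneprime} to $S\cup\bigcup_cQ_c$ and $\sigma'$, prescribing $z$ on $S$ and an unramified class with $a_q=-a_q(\xi_c)$ at each $q\in Q_c$. This gives $w$ and $\xi'\in H^1(\Gamma_{F,S\cup w},\g^0)$.

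Now put $c=\lambda-a_w(\xi')$, $Q=Q_c$ and $\xi=\xi'+\xi_c$. Then (1) and (2) hold. For (3), subtract a multiple of $\xi$ to remove the ramification at $w$. What remains lies in $H^1(\Gamma_{F,S},\g^0)\oplus\bigoplus_{q\in Q}k\xi_q$. The $a_q$ vanish on the first summand by \eqref{teich}, and they are coordinates on the second.
\end{proof}

\subsection{Tight levels}
Call a level $S$ \textbf{tight} if $h^1_\P(S)=r+1$ and no lift $\Gamma_{F,S}\to\GL_n(\O/p^2)$ satisfies $\P$. In that case $p$ lies in the square of the maximal ideal of $R_S^\P$, so this ring has embedding dimension $r+1$. Its presentation shows that it has dimension at least $r+1$. Hence it is regular of dimension $r+1$.

\begin{lem}\label{tight}
There is a tight level $S_1$ such that $\Sha^2_S(\g^0)=0$ for all $S\supseteq S_1$, and such that $\ol\rho$ has a lift $\rho_*:\Gamma_{F,S_1}\to\GL_n(\O/p^2)$.
\end{lem}

\begin{proof}
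We first recall Ramakrishna's argument \cite{r-def}. Suppose $0\neq\phi\in H^1_{\P^\perp}(S)$. By \eqref{wiles} there is $0\neq\psi\in H^1_\P(S)$. By Lemma~\ref{image} we can choose $w$ with $a_w(\psi)\neq0$ and $\phi(\sigma_w)_{21}\neq0$. Pairing with $\phi$ shows that every class in $H^1_\P(S\cup w)$ is unramified at $w$. So $H^1_\P(S\cup w)$ is a subspace of $H^1_\P(S)$ which does not contain $\psi$. After finitely many steps we reach a level $S_0$ with $H^1_{\P^\perp}(S_0)=0$. Then $R_{S_0}^\P$ is smooth, which gives $\rho_*$. Also $\Sha^2_S(\g^0)$ is dual to $\Sha^1_S(\g^0(1))$, which vanishes for all $S\supseteq S_0$.

Apply Lemma~\ref{image}(2) to the universal deformation over $R_{S_0}/\m^2$, with $\epsilon=p$, and multiply the resulting element by $\sigma_1$. This gives a nice $\sigma$ with $a(\rho_*,\sigma)=p$ and $a(\psi,\sigma)=0$ for all $\psi\in H^1(\Gamma_{F,S_0},\g^0)$. Apply Lemma~\ref{manyprimes} with $z=0$ and $\lambda=0$, and put $S_1=S_0\cup Q\cup w$. Then $H^1_\P(S_1)=H^1_\P(S_0)\oplus k\xi$. If a lift $(1+p\psi)\rho_*$ satisfies the conditions at $Q$, then $\psi\in H^1(\Gamma_{F,S_0},\g^0)\oplus k\xi$, and so the lift has $a_w=p\neq0$. Thus $S_1$ is tight.
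\end{proof}

For the rest of this section, $B\in\mathcal C_\O$ is a regular ring of dimension $r+1$ with $0\neq p\in\m_B^2$.

\begin{lem}\label{correct}
Let $S\supseteq S_1$ be tight, let $j\geq1$, and let $\rho$ be a full lift of $\ol\rho$ to $A=B/\m_B^{j+1}$, unramified outside $S$. Let $0\neq\epsilon\in\m_A^j$ and $z\in\bigoplus_{v\in S}H^1(\Gamma_{F_v},\g^0)$. If $j=1$, assume that $\rho$ satisfies $\P$ and that $z\in\bigoplus L_v$.

Then there are a tight level $S'\supseteq S$ and a class $\xi\in H^1(\Gamma_{F,S'},\g^0)$ restricting to $z$, such that $\rho'=(1+\epsilon\xi)\rho$ is full, and such that at each $v\in S'\ssm S$ it is ramified and satisfies $\P_v$.
\end{lem}

\begin{proof}
By Lemma~\ref{image}(2), there is a nice element $\sigma=\sigma'\sigma_1$ with $a(\rho,\sigma)=-\epsilon$. If $j\geq2$ we take $\sigma'\in[\Gamma_{M_0},\Gamma_{M_0}]$, so that $a(\cdot,\sigma)$ vanishes on all lifts to $k[\epsilon]$ or $\O/p^2$. Apply Lemma~\ref{manyprimes} with $\lambda=1$, and with $M'$ containing $\mu_{p^{j+1}}$ and the field cut out by $\rho$. Put $S'=S\cup Q\cup w$. Then $\rho'$ is ramified and satisfies $\P_v$ at the new primes.

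For $\psi\in H^1(\Gamma_{F,S},\g^0)$ we have $a_w(\psi)z\in\bigoplus L_v$, because $a_w(\psi)=0$ when $j\geq2$. By Lemma~\ref{manyprimes}(3), the map $\psi\mapsto\psi-a_w(\psi)\xi$ is therefore an isomorphism $H^1_\P(S)\to H^1_\P(S')$. If $j=1$, it carries the tangent map $\m_A^*\to H^1_\P(S)$ of $\rho$ to that of $\rho'$, so $\rho'$ is full. If $j\geq2$, then $\rho'\equiv\rho\pmod{\m_A^2}$ and fullness is clear.

Finally, suppose that a lift to $\O/p^2$ satisfies $\P$ at level $S'$. Comparing it with $\rho_*$ and using Lemma~\ref{manyprimes}(3), we write it as $(1+pc\xi)\rho''$ with $c\in k$ and $\rho''$ unramified outside $S$. If $j\geq2$, the condition at $w$ forces $c=0$. If $j=1$, then $cz\in\bigoplus L_v$. In both cases $\rho''$ satisfies $\P$ at level $S$, which is impossible. So $S'$ is tight.
\end{proof}

\subsection{Approximating a local family}

\begin{thm}\label{approx}
For each $v\mid p$, let $\rho_v:\Gamma_{F_v}\to\GL_n(B)$ be a lift of $\ol\rho|_{\Gamma_{F_v}}$. For every $N$ there is a level $S$ such that $R=R_S^\P$ has the following properties.
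\begin{enumerate}
\item $R$ is regular of dimension $r+1$ and flat over $\O$, and $\Spec R$ is an irreducible component of $\Spec R_S$.
\item There is an isomorphism $R/\m_R^N\cong B/\m_B^N$ under which the universal deformation restricts to the class of $\rho_v$ for each $v\mid p$.
\end{enumerate}
\end{thm}

\begin{proof}
We first choose lifts $\rho_v$ over $\O$, satisfying $\P_v$, at the other places of $S_1$. At an infinite place we take any lift. At a Ramakrishna prime we take one with $b=p$. At any other $v$, pick a function $e_v$ on the lifting space which vanishes on every component except $\P_v$, and take $\rho_v$ with $e_v(\rho_v)\neq0$. Increase $N\geq2$ so that $p$ and the $e_v(\rho_v)$ are nonzero in $B/\m_B^N$.

We claim that for each $j\geq2$ there are a tight level $S\supseteq S_1$ and a full lift $\rho:\Gamma_{F,S}\to\GL_n(B/\m_B^j)$ satisfying $\P$, which is strictly equivalent to $\rho_v$ at each $v\in S_1$ and is ramified at each $v\in S\ssm S_1$.

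For $j=2$, start from the lift given by any isomorphism $R_{S_1}^\P/\m^2\cong B/\m_B^2$. It differs from the $\rho_v$ by $\sum_i\epsilon_iz_i$, where the $\epsilon_i$ form a basis of $\m_B/\m_B^2$ and $z_i\in\bigoplus L_v$. Remove these terms one at a time by Lemma~\ref{correct}, extending $z_i$ by zero at the primes already added.

To pass from $j$ to $j+1$, choose local lifts of $\rho$ to $B/\m_B^{j+1}$ satisfying $\P_v$ at all $v\in S$, using conjugates of $\rho_v$ for $v\in S_1$. Since $\Sha^2_S(\g^0)=0$, there is a global lift of $\rho$. It differs from the chosen local lifts by $\sum_i\epsilon_iz_i$, where now the $\epsilon_i$ form a basis of $\m_B^j/\m_B^{j+1}$. Lemma~\ref{correct} again removes these terms. This proves the claim.

Take $j=N$. Both $R=R_S^\P$ and $B$ are regular of dimension $r+1$, so the surjection $R/\m_R^N\to B/\m_B^N$ is an isomorphism. This gives (2). It also shows that $p\neq0$ in $R$, that the universal deformation over $R$ is ramified at all Ramakrishna primes of $S$, and that each $e_v$ is nonzero in $R$ for a suitable framing. The same non-vanishing then holds on any reduced irreducible component of $\Spec R_S$ containing $\Spec R$. By \eqref{ab} and the choice of $e_v$, this component satisfies $\P$ everywhere, so it equals $\Spec R$.
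\end{proof}

\section{Sen weights at Gauss points}\label{sen}

\subsection{Introduction}
Over the residue field of a Gauss point, the constants in Sen theory can be bounded in terms of the rank and the Sen weights alone. We prove this, and deduce that congruent representations have nearly the same large Sen weights. Constants in Sections~\ref{sen} and~\ref{types} depend only on $p$ and the rank $m$, unless stated otherwise.

\subsection{Gauss fields}
Let $C$ be a completed algebraic closure of $\Q_p$, and let $K_0\subset C$ be the completed maximal unramified extension. The absolute Galois group of $K_0$ is the inertia group $I$. Fix compatible primitive $p^j$th roots of unity $\zeta_j$, and put
\[ K_j=K_0(\zeta_j),\quad K_\infty=\bigcup_jK_j,\quad I_j=\Gamma_{K_j},\quad H=\Gamma_{K_\infty},\quad \eta_j=\val(\zeta_j-1)=\frac1{p^{j-1}(p-1)}. \]
Let $\gamma\in I_1/H$ satisfy $\kappa(\gamma)=1+p$. Then $\gamma_j=\gamma^{p^{j-1}}$ generates $I_j/H$.

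We use the following result of Tate \cite[\S3.2]{tate}. If $K'/K_\infty$ is finite Galois and $\epsilon>0$, then $K'$ has a $K_\infty$-basis contained in $\O_{K'}$ whose dual basis for the trace form has valuations $\geq-\epsilon$. Also, $K'$ has an element of trace $1$ and valuation $\geq-\epsilon$.

Fix a rational number $\beta>0$, and give the group ring $C[T^\Q]$ the valuation
\[ \val\Big(\sum a_iT^i\Big)=\min_i(\val a_i+\beta i). \]
Let $\cH$ and $\cA$ be the completed fraction fields of $C[T^\Q]$ and $K_0[T^\Q]$, and let $\cA_j$ be the field $\cA\otimes_{K_0}K_j$. The group $I$ acts on $\cH$ through $C$. It fixes $\cA$, and $\cA\otimes_{K_0}\ol K_0$ is dense in $\cH$. For $j\geq1$ and $a\in\cA_j$ we have
\begin{equation}\label{basic}
\val(\gamma a-a)\geq\val a+p^{1-j},\qquad \val\Tr_{\cA_j/\cA_1}(a)\geq\val a+j-2.
\end{equation}
Indeed, these inequalities are standard for $a\in K_j$. They extend to $K_j[T^\Q]$ coefficient by coefficient, and then to $\cA_j$ because denominators can be chosen in $K_0[T^\Q]$.

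\subsection{Sen modules}
Let $R$ be a power series ring over the Witt vectors of a finite field, and let $\cV$ be a free $R$-module of rank $m$ with an action of $\Gamma_{\Q_p}$. Let $\cS$ be the affinoid algebra of a closed polydisc in the generic fiber of $R$. By \cite{sen} and \cite[\S4.1]{bc}, for large $j$ there is a Galois-stable finite projective $\cS\otimes\Q_p(\zeta_j)$-module $D_j$, fixed by $\ker\kappa$, with
\[ D_j\,\wh\otimes_{\Q_p(\zeta_j)}C=(\cV\otimes_R\cS)\,\wh\otimes_{\Q_p}C. \]
It carries a linear operator $\Theta$, commuting with the Galois action, such that $\gamma_j=\exp(\log\kappa(\gamma_j)\Theta)$ on $D_j$. The characteristic polynomial of $\Theta$ is the \textbf{Sen polynomial}. Its coefficients lie in $\cS$, and its formation commutes with base change.

By a \textbf{representation over $\O_\cA$} we mean the base change of such a $\cV$ along a continuous map $R\to\O_\cA$. We use the same letters for the base-changed objects. Thus $D_j$ is an $m$-dimensional $\cA_j$-vector space, and $\cV\otimes\cH=D_j\otimes_{\cA_j}\cH$ as semilinear representations of $I$. The \textbf{Sen weights} are the eigenvalues of $\Theta$.

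Call an integer $\ell\geq2$ \textbf{admissible} if all Sen weights have valuation $\geq2-\ell$. In that case $\exp(\log\kappa(\sigma)\Theta)$ converges for $\sigma\in I_\ell$, and for large $j$ the operators $\sigma\exp(-\log\kappa(\sigma)\Theta)$ form a descent datum on $D_j$ for $\cA_j/\cA_\ell$. Let $D_\ell$ be the descended space, and put $D_j=D_\ell\otimes_{K_\ell}K_j$ for every $j\geq\ell$. These spaces are stable under $\gamma$, and $\gamma_j=\exp(\log\kappa(\gamma_j)\Theta)$ on $D_j$.

An \textbf{invariant norm} on $\cV\otimes\cH$ is an $I_1$-invariant function $\val$ given by the minimum of the valuations of the coordinates in some $\cH$-basis. The estimates below do not depend on which invariant norm is used. The first one is modeled on the cyclic vector estimates for $p$-adic differential equations \cite[Ch.~6]{kedlaya}.

\begin{lem}\label{cyclic}
Let $j$ be admissible, and put $\nabla=\gamma-1$. For every invariant norm, every $x\in D_j$ and every $i\geq0$,
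\[ \val(\nabla^ix)\geq\val x+(i-m+1)p^{1-j}. \]
\end{lem}

\begin{proof}
Put $c=p^{1-j}$. The eigenvalues of $\gamma^{p^{j-1}}$ on $D_j$ are $1$ modulo $p$. So the eigenvalues of the $\cA$-linear operator $\nabla$ have valuation at least $c$.

Let $x\neq0$, and let $\nabla^ex=\sum_{i<e}a_i\nabla^ix$ be the shortest relation over $\cA_j$, so that $e\leq m$. Let $c'$ be the minimum of $c$ and the numbers $\val(a_i)/(e-i)$, and put $\nabla'=T^{-c'/\beta}\nabla$. We have
\[ \nabla(ay)=\gamma(a)\nabla y+(\gamma a-a)y. \]
By \eqref{basic}, the $\O_{\cA_j}$-lattice spanned by $x,\nabla'x,\dots,\nabla'^{\,e-1}x$ is therefore stable under $\nabla'$. If $c'<c$, then $\nabla'$ acts linearly on the reduction of this lattice, by a companion matrix which is not nilpotent. Then $\nabla'$ has spectral radius $1$, and $\nabla$ has an eigenvalue of valuation $c'$. This is impossible, so $c'=c$. Since $\nabla$ does not decrease $\val$, every element of the lattice has valuation at least $\val x-(m-1)c$. Apply this to $\nabla'^{\,i}x$.
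\end{proof}

\begin{prop}\label{traces}
There is a constant $c$ such that the following holds for all sufficiently large admissible $\ell$ and all invariant norms. Let $j\geq\ell$, and write $x\in D_j$ as $\sum_{0\leq a<p^{j-\ell}}\zeta_j^ax_a$ with $x_a\in D_\ell$. Then
\begin{enumerate}
\item $\val x_a\geq\val x-cp^{-\ell}$ for all $a$;
\item $\val(x-x_0)\geq\val(\gamma x-x)-cp^{-\ell}$;
\item $\val(\gamma_\ell x_0-x_0)\geq\val x_0+1-cp^{-\ell}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\gamma^{p^i}-1\equiv\nabla^{p^i}\pmod p$ in $\Z[\gamma]$. Together with Lemma~\ref{cyclic}, this gives (3).

Fix $b$ with $p^b\geq2m$, put $g=\gamma^{p^b}$, and assume $\ell>b$. Let $j\geq\ell$ and $\omega=p^b\eta_j$. By the same argument, $g-1$ raises valuations on $D_j$ by at least
\[ \min\big(1,(p^b-m+1)(p-1)\eta_j\big)>\omega. \]
Consider one step of the tower, $x=\sum_{a=0}^{p-1}\zeta_{j+1}^ax_a$ with $x_a\in D_j$. We have $g\zeta_{j+1}=\zeta\zeta_{j+1}$ for a root of unity $\zeta\in K_j$ with $\val(\zeta-1)=\omega$. For $0\leq a,a'<p$, the operator $g-\zeta^{a'}$ preserves $\zeta_{j+1}^aD_j\cong D_j$ and acts on it as
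\[ (\zeta^a-\zeta^{a'})+\zeta^a(g-1). \]
It therefore raises valuations there by exactly $\omega$ if $a'\neq a$, and by more than $\omega$ if $a'=a$.

Choose $a$ with $\val x_a$ minimal, and let $P=\prod_{a'\neq a}(g-\zeta^{a'})$, in any order. Then the $a$th summand of $Px$ has strictly smaller valuation than the others. As $P$ does not decrease valuations,
\[ \val x\leq\val Px=\val x_a+(p-1)\omega. \]
Applying this inequality to $gx-x$ gives
\[ \val(x-x_0)\geq\val(gx-x)-p\omega\geq\val(\gamma x-x)-p\omega, \]
and hence also $\val(\gamma x_0-x_0)\geq\val(\gamma x-x)-p\omega$. Now (1) and (2) follow by descending the tower one step at a time, since $\sum_{j\geq\ell}p^{b+1}\eta_j=O(p^{-\ell})$.
\end{proof}

\subsection{Congruences}
Say that two representations $\cV,\cV'$ over $\O_\cA$ are \textbf{$\epsilon$-close} if $\cV\otimes\cH$ and $\cV'\otimes\cH$ have $\cH$-bases in which the matrices of each $\sigma\in I_1$ are integral and congruent modulo $p^\epsilon$.

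\begin{prop}\label{stable}
Let $\cV,\cV'$ be $\epsilon$-close, with Sen polynomials $\sum c_iX^{m-i}$ and $\sum c_i'X^{m-i}$. If $\ell$ is admissible for both, and is large enough in terms of $p$, $m$ and $\epsilon$, then
\[ \val(c_i-c_i')\geq\ell/2-i\ell\qquad(1\leq i\leq m). \]
\end{prop}

\begin{proof}
The bases define invariant norms. The isometry $u$ which matches them satisfies $\val(\sigma u-u)\geq\epsilon$ for $\sigma\in I_1$. The integer $\ell$ is admissible for $\Hom(\cV,\cV')$, whose Sen module is $D''_\ell=\Hom(D_\ell,D'_\ell)$. By density we may assume $u\in D''_\ell\otimes_{K_\ell}K'$, with $K'/K_\infty$ finite Galois. Choose $y\in K'$ with trace $1$ and $\val y\geq-\epsilon/4$. Then $\Tr_{K'/K_\infty}(yu)$ lies in some $D''_j$ and is congruent to $u$ modulo $p^{3\epsilon/4}$. By Proposition~\ref{traces}(2), some element of $D''_\ell$ is congruent to $u$ modulo $p^{\epsilon/2}$. Use it to identify $D'_\ell$ with $D_\ell$. The second action of $\gamma$ becomes $\gamma+\Delta$, where $\Delta$ is $\gamma$-semilinear and raises valuations by at least $\epsilon/2$.

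Let $N$ be a positive multiple of $p^{\ell-1}$, and expand $(\gamma+\Delta)^N$ as a sum of words in $\gamma$ and $\Delta$. Each word is $\cA_\ell$-linear, and rotating it by one place applies $\gamma^{\pm1}$ to its trace. Consider the rotation orbit of a word other than $\gamma^N$. Let $d$ be its size, and put $p^e=\gcd(d,p^{\ell-1})$. The trace of the word lies in $\cA_{e+1}$, and the sum over the orbit is an integer multiple of its image under $\Tr_{\cA_{e+1}/\cA_1}$. The word contains $\Delta$ at least $N/d\geq p^{\ell-1-e}$ times. By \eqref{basic}, the sum over the orbit has valuation at least
\[ e-1+p^{\ell-1-e}\epsilon/2\ \geq\ \ell-c_\epsilon, \]
where $c_\epsilon$ depends only on $p$ and $\epsilon$.

Let $g,g'$ be the two actions of $\gamma_\ell$. We have shown that $\tr g^j\equiv\tr g'^j$ modulo $p^{\ell-c_\epsilon}$ for all $j\geq0$. The eigenvalues of $g-1$ and $g'-1$ have valuation at least $2$, so
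\[ \val\big(\tr(g-1)^j-\tr(g'-1)^j\big)\geq\max(\ell-c_\epsilon,2j). \]
For $i\leq m$, the coefficient of $X^j$ in $\log(1+X)^i$ has valuation at least $-m\log j/\log p$. Hence $\tr(\log g)^i\equiv\tr(\log g')^i$ modulo $p^{2\ell/3}$ when $\ell$ is large. Now $\log g=\log\kappa(\gamma_\ell)\Theta$ and $\val\log\kappa(\gamma_\ell)=\ell$, and likewise for $g'$. Newton's identities complete the proof.
\end{proof}

\section{Sen weights and inertial types}\label{types}

\subsection{Introduction}
Let $E/\Q_p$ be a finite coefficient field, with uniformizer $\varpi$, ramification index $e$ and residue field $k'$. Fix an embedding $W(k')\to K_0$, and assume $\beta\geq1/e$. Sending $\varpi$ to $T$ defines a ring map
\[ \O_E/p\cong k'[T]/T^e\longrightarrow\O_\cA/p. \]

\begin{defn}
A \textbf{companion} of $\rho:\Gamma_{\Q_p}\to\GL_m(\O_E)$ is a representation over $\O_\cA$ whose reduction modulo $p$ is the image of $\rho$ under this map.
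\end{defn}

A de Rham representation is potentially semistable \cite{berger}. Its \textbf{inertial type} is the restriction to $I$ of its covariant Weil--Deligne representation. In this section we estimate the Sen weights of a companion of a de Rham representation in terms of the inertial type.

\subsection{Comparison with the type}

\begin{prop}\label{close}
Let $\rho,\tau:\Gamma_{\Q_p}\to\GL_m(\O_E)$. Suppose that $\rho$ is de Rham with inertial type $\tau|_I$. Then any companion of $\rho$ is $1/m$-close to any companion of $\tau$.
\end{prop}

\begin{proof}
\textit{Step 1: a second field with the same reduction.} Let $C^\flat$ be the tilt of $C$. Choose compatible roots $\varpi^{1/N}$ for all $N\geq1$, and give the rings $\O_E[\varpi^{1/N}]\otimes_{W(k')}W(\O_{C^\flat})$ the Gauss valuation
\[ \val\Big(\sum[a_i]\varpi^i\Big)=\min_i(\val a_i+\beta i). \]
It is multiplicative \cite[\S1.4]{ff}. Let $\cH'$ be the completed fraction field of the union of these rings. The group $I$ acts on $\cH'$ by isometries which fix the $\varpi^i$. In $\cH'$ we have $\val p=e\beta\geq1$. For $\lambda\in\Q$, write $\pi^\lambda$ for the element $\varpi^{\lambda/\beta}\in\cH'$ or $T^{\lambda/\beta}\in\cH$. Both have valuation $\lambda$.

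Give $C^\flat[T^\Q]$ the Gauss valuation, and map it to $\cH$ and $\cH'$ by sending $\sum a_iT^i$ to $\sum a_i^\sharp T^i$ and to $\sum[a_i]\varpi^i$. These maps are equivariant and preserve valuations. On the unit ball they are ring maps modulo $\pi$, since the Teichm\"uller map is multiplicative, and is additive modulo $p$. They identify both $\O_\cH/\pi$ and $\O_{\cH'}/\pi$ with the same ring: the unit ball of $C^\flat[T^\Q]$ modulo $T^{1/\beta}$, localized at the elements of valuation $0$. We obtain an $I$-equivariant isomorphism
\begin{equation}\label{tilt}
\O_{\cH'}/\pi\cong\O_\cH/\pi.
\end{equation}
It matches the elements $\pi^\lambda$ and the two maps from $\O_E/p$.

\textit{Step 2: the comparison isomorphism.} Let $D$ be the covariant potentially semistable module of $\rho$, over $K_0$, and let $\mathcal N$ be its monodromy operator. The semistable comparison isomorphism is defined over $\widetilde B^+_{\rm rig}[1/t][\log[p^\flat]]$ \cite[\S3.2]{berger}. Taking the kernel of monodromy identifies $\rho\otimes\widetilde B^+_{\rm rig}[1/t]$ with $D\otimes_{K_0}\widetilde B^+_{\rm rig}[1/t]$, where the action of $\sigma\in I$ is modified by $\exp(c(\sigma)t\mathcal N)$ for a Kummer cocycle $c$ with values in $\Z_p$.

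The ring $\widetilde B^+_{\rm rig}$ is the completion of $W(\O_{C^\flat})[1/p]$ for all Gauss valuations, and it embeds in $\cH'$ \cite[Ch.~1]{ff}. So $\rho\otimes_E\cH'$ has a basis in which $\sigma$ acts by
\[ U'_\sigma=\exp(c(\sigma)t\mathcal N)\tau(\sigma), \]
where $\mathcal N$ is now a nilpotent matrix over $EK_0$ commuting with $\tau(I)$. Split the filtration by the $\ker\mathcal N^i$ equivariantly, and rescale the summands by powers of $p$. This leaves $\tau$ unchanged and makes $\mathcal N$ as small as we wish. So we may assume $U'_\sigma\equiv\tau(\sigma)\pmod\pi$.

\textit{Step 3: moving the two lattices together.} The integral cocycles $U_\sigma=\rho(\sigma)$ and $U'_\sigma$ differ by a change of basis in $\GL_m(\cH')$. After changes of basis in $\GL_m(\O_{\cH'})$ on both sides, we may assume that it is $\diag(\pi^{2\lambda_1},\dots,\pi^{2\lambda_m})$ with $\lambda_1\leq\dots\leq\lambda_m$. Omitting $\sigma$, we then have
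\[ U_{ij}=\pi^{2(\lambda_i-\lambda_j)}U'_{ij}. \]
Define $\mu_1=0$ and $\mu_{i+1}-\mu_i=\min(\lambda_{i+1}-\lambda_i,1/m)$. We claim that
\begin{equation}\label{meet}
\pi^{\mu_j-\mu_i}U_{ij}\ \text{ and }\ \pi^{\mu_i-\mu_j}U'_{ij}\ \text{ are integral and congruent modulo }\pi^{1/m}.
\end{equation}
By symmetry assume $i\geq j$, and put $\lambda=\lambda_i-\lambda_j$ and $\mu=\mu_i-\mu_j$, so that $\lambda\geq\mu\geq0$. The two elements are $\pi^{2\lambda-\mu}U'_{ij}$ and $\pi^\mu U'_{ij}$. They are equal if $\lambda=\mu$. Otherwise $\mu\geq1/m$, and both are divisible by $\pi^{1/m}$.

Since $|\mu_i-\mu_j|\leq1-1/m$, the assertion \eqref{meet} depends only on $U$ and $U'$ modulo $\pi$. Transport the two integral changes of basis through \eqref{tilt} and lift them to $\O_\cH$. Then \eqref{meet} holds for the two companions. Rescaling their bases by $\pi^{\mu_i}$ and $\pi^{-\mu_i}$ respectively proves the proposition.
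\end{proof}

\subsection{The possible types}

\begin{lem}\label{jordan}
There are a finite extension $L/\Q_p$ and a compact set $\Omega\subset\Hom(\Gamma_L,\Z_p)^m$ with the following properties. Each $a=(a_i)\in\Omega$ has a ramified component. The inertial type of every $m$-dimensional de Rham representation of $\Gamma_{\Q_p}$ restricts to $\bigoplus_i\zeta^{a_i}$ on the inertia group of $L$, for some $a\in\Omega$ and some root of unity $\zeta$ of $p$-power order.
\end{lem}

\begin{proof}
An irreducible representation of the Weil group has an unramified twist with finite image. So an inertial type extends to a representation of $\Gamma_{\Q_p}$ with finite image. By Jordan's theorem, this becomes a sum of characters over an extension of degree bounded in terms of $m$. Let $L_0$ be the compositum of the finitely many extensions within that bound. Write $L_0^\times=\Z\times\mu(L_0)\times U$, where $U$ is a torsion-free group of units, and let $L/L_0$ be the abelian extension with norm group $\Z\times U$. The inertia group of $L$ maps onto $U$, which is a finite free $\Z_p$-module. Take for $\Omega$ the set of elements of $\Hom(U,\Z_p)^m$ which are not divisible by $p$.
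\end{proof}

For a de Rham representation $\rho$, we choose such a pair $(\zeta,a)$ and put
\[ \eta=\eta(\rho)=\min(1,\val(\zeta-1))\in\{1,\eta_1,\eta_2,\dots\}. \]
Thus $\eta$ is small when the type is deeply ramified.

Put $m'=m[L:\Q_p]$ and $w=m'\cdot m'!$. For a family $\cV$ of rank $m$, write the $[L:\Q_p]$th power of its Sen polynomial as $\sum c_iX^{m'-i}$, and define
\begin{equation}\label{Phi}
\Phi(\cV)=\sum_{i=1}^{m'}p^ic_i^{w/i}.
\end{equation}
The polynomial on the right has no zero in $\Q_p^{m'}\ssm\{0\}$, because its nonzero terms have distinct valuations modulo $m'$.

\begin{thm}\label{weights}
There are constants $c_0$, $j_0$ and a finite set $\mathcal T\subset\Z$ with the following property. Let $\rho:\Gamma_{\Q_p}\to\GL_m(\O_E)$ be de Rham, with $\zeta\in E$. Then there is $t\in\mathcal T$ such that, for every rational $z\geq\eta$ and every companion $\cV$ of $\rho$ with $\beta=z/(e\eta)$, the following hold.
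\begin{enumerate}
\item If $z=1$, then all Sen weights of $\cV$ have valuation at least $-c_0$.
\item If $\eta_{j+1}<z<\eta_j$ with $j\geq j_0$, then $\val\Phi(\cV)=t+w(p^jz-j)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lift $\zeta$ to $q\in W(k')\lb T\rb$ along $T\mapsto\varpi$, with $q=1$ if $\zeta=1$. If $\zeta\neq1$, then $q-1$ is a unit times $T^{e\eta}$ modulo $p$. So $\val\log q\geq1$ in case (1). In case (2) we have $\val(q-1)=z$, and $\val\log q=p^jz-j<2-j$.

Consider the representations of rank $m'$
\[ \cW=\Ind_L^{\Q_p}\cV|_{\Gamma_L},\qquad \cW'=\Ind_L^{\Q_p}\bigoplus_iq^{a_i}. \]
They are companions of $\Ind_L^{\Q_p}\rho|_{\Gamma_L}$ and $\Ind_L^{\Q_p}\bigoplus_i\zeta^{a_i}$, and the restriction of the second to $I$ is the inertial type of the first. By Proposition~\ref{close} they are $1/m'$-close. The Sen polynomial of $\cW$ has the coefficients $c_i$ in \eqref{Phi}.

For $\alpha\in\Hom(\Gamma_L,\Z_p)$, define $\theta(\alpha)\in L$ by the equation $\alpha=\theta(\alpha)\log\kappa$ in $H^1(\Gamma_L,C)$. The map $\theta$ is linear, and $\theta(\alpha)\neq0$ if $\alpha$ is ramified \cite[\S3]{tate}. The Sen weight of $q^\alpha$ is $\theta(\alpha)\log q$. So the Sen polynomial of $\cW'$ has coefficients $c_i'=b_i(\log q)^i$, where
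\[ \sum_ib_iX^{m'-i}=\prod_iN_{L/\Q_p}\big(X-\theta(a_i)\big)\in\Q_p[X]. \]
As $a$ varies in $\Omega$, the vector $(b_1,\dots,b_{m'})$ varies in a compact subset of $\Q_p^{m'}\ssm\{0\}$. Hence $t=\val\sum_{i\geq1}p^ib_i^{w/i}$ lies in a finite set $\mathcal T$, and the least valuation of a Sen weight of $\cW'$ is $\val\log q+O(1)$.

Let $\mu$ be the least valuation of a Sen weight of $\cW\oplus\cW'$. Suppose that $\mu$ is below a suitable negative constant. Proposition~\ref{stable}, with $\ell=\lceil2-\mu\rceil$, gives
\[ \val(c_i-c_i')\geq i\mu+|\mu|/2-3m'>i\mu. \]
The least valuation of a root of $\sum c_iX^{m'-i}$ is $\min_{i\geq1}\val(c_i)/i$. It follows that $\mu$ is attained by both $\cW$ and $\cW'$, so that $\mu=\val\log q+O(1)$. This proves (1).

In case (2), the supposition on $\mu$ holds once $j_0$ is large. Then $\Phi(\cV)-\sum_{i\geq1}p^i(c_i')^{w/i}$ has valuation at least $w\mu+|\mu|/2-3m'$, whereas the sum itself has valuation $t+w\val\log q=w\mu+O(1)$. Increasing $j_0$ gives (2).
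\end{proof}

\section{Representations of bounded complexity}\label{complexity}

\subsection{Introduction}
We use Theorem~\ref{weights}(1) to show that every de Rham point is close, in terms of $\eta$, to a fixed subscheme of the special fiber. We then bound the dimension of that subscheme. That such a bound might be independent of the weights was suggested by the analyticity of Hecke actions proved by Pan \cite{pan}.

\subsection{Complexity}
Let $X=(1,\zeta_1,\zeta_2,\dots)-1\in C^\flat$ and $\bE=\ol\F_p(\!(X)\!)$. For a finite $\F_p[I]$-module $\Lambda$, let $\bD(\Lambda)=(\Lambda\otimes_{\F_p}\bE^{\rm sep})^H$ be its \'etale $(\varphi,\Gamma)$-module \cite{fontaine}. For a lattice $N$ in it, let $\varphi^*N$ be the lattice spanned by $\varphi(N)$.

\begin{defn}
$\Lambda$ has \textbf{complexity $\leq h$} if $\bD(\Lambda)$ contains an $\ol\F_p\lb X\rb$-lattice $N$ with
\[ X^hN\subset\varphi^*N\subset X^{-h}N\qquad\text{and}\qquad(\gamma^{p^h}-1)N\subset XN. \]
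\end{defn}

The functor $\bD$ is exact and $\varphi$ is flat, so this property passes to direct sums, submodules and quotients. Given a representation $\cV$ of $\Gamma_{\Q_p}$ over $R\in\mathcal C_\O$, let $\fa_h\subset R$ be the intersection of the open ideals $\mathfrak b\ni p$ for which $\cV/\mathfrak b\cV$ has complexity $\leq h$. By compactness, every open ideal containing $\fa_h$ is of this kind.

\begin{prop}\label{bounded}
There are an integer $h$ and a rational number $0<\epsilon<1$, depending only on $p$ and $m$, with the following property. Let $\rho:\Gamma_{\Q_p}\to\GL_m(\O_E)$ be de Rham, with $\zeta\in E$. Suppose that $\rho$ modulo $p$ lifts to a representation $\cV$ over $W(k')\lb T\rb$. Then $\rho$ modulo $\varpi^J$ has complexity $\leq h$ for all $J\leq\epsilon e\eta$.
\end{prop}

\begin{proof}
Take $\epsilon=\eta_i$, where $i$ is large in terms of $p$. Below, the constants in $O(\epsilon)$ depend only on $p$. Let $\beta=1/(e\eta)$, so that $J\beta\leq\epsilon$. Fix $\ell\geq\max(i,c_0+2)$ large enough that Proposition~\ref{traces} applies and $cp^{-\ell}\leq\epsilon$.

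\textit{Step 1: an almost invariant basis.} Let $\cS$ be the affinoid algebra of the disc $\val T\geq\beta$ over $W(k')[1/p]$, and put $W=(\cV\otimes\cS)\,\wh\otimes_{\Q_p}C$. A basis of $\cV$ defines an invariant valuation on $W$. With it, $W$ embeds isometrically in the product of the spaces $\cV\otimes\cH$ over all embeddings $W(k')\to K_0$. For each embedding $\cV$ is a companion of $\rho$, and $\ell$ is admissible by Theorem~\ref{weights}(1). By the Cayley--Hamilton theorem, the exponentials used to define $D_\ell$ converge over $\cS$. We therefore have a projective $\cS\wh\otimes_{\Q_p}K_\ell$-module $D_\ell$ with $D_\ell\wh\otimes_{K_\ell}C=W$, and Proposition~\ref{traces} holds for it.

Let $\Lambda=\cV/T^J\cV$, viewed as a finite free $\Z_p$-module. Then $\Lambda/p$ is $\rho$ modulo $\varpi^J$. The reduction map $W\to\Lambda\otimes C$ lowers valuations by at most $\epsilon$. Let $N\subset\Lambda\otimes\O_C$ be the image of $\{x\in D_\ell:\val x\geq\epsilon\}$. It is an $\O_{K_\ell}$-lattice in the $K_\ell$-structure $D_\ell/T^JD_\ell$ of $\Lambda\otimes C$.

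We claim that $p^{3\epsilon}(\Lambda\otimes\O_C)\subset N\otimes\O_C$. An element of $\cV$ can be approximated by elements $y\in D_\ell\otimes_{K_\ell}K'$ with $\val y\geq0$, where $K'/K_\infty$ is finite Galois. Take a basis $u_a\in\O_{K'}$ whose dual basis satisfies $\val u_a^*\geq-\epsilon$. Then $y=\sum_au_a\Tr_{K'/K_\infty}(u_a^*y)$. By Proposition~\ref{traces}(1), $y$ is an $\O_C$-linear combination of elements of $D_\ell$ of valuation at least $-2\epsilon$. The claim follows.

Let $Z$ be the matrix of a basis of $N$ in terms of a basis of $\Lambda$, and let $\varrho(\sigma)$ be the matrix of $\sigma$ on $\Lambda$. By the claim and Proposition~\ref{traces}(3),
\begin{equation}\label{Z}
\val Z\geq0,\qquad\val Z^{-1}\geq-3\epsilon,\qquad\val\big(\varrho(\sigma)\sigma(Z)-Z\big)\geq1-\epsilon\quad(\sigma\in I_\ell).
\end{equation}

\textit{Step 2: correcting the basis.} Using $\O_C/p=\O_{C^\flat}/p^\flat$, replace $Z$ by a matrix over $\O_{C^\flat}$ with the same reduction, and $\varrho$ by its reduction modulo $p$. Then \eqref{Z} still holds. Put $P=Z^{-1}\varphi(Z)$. Since $\varrho(\sigma)$ has entries in $\F_p$, we have
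\[ \val P^{\pm1}\geq-O(\epsilon),\qquad\val(\sigma P-P)\geq1-O(\epsilon)\quad(\sigma\in I_\ell). \]
By Ax's theorem \cite{ax}, an element of $C$ which is fixed by $I_\ell$ modulo $p^A$ is congruent to an element of $K_\ell$ modulo $p^{A-p/(p-1)^2}$. Here $p/(p-1)^2\leq3/4$. Put $X_\ell=\varphi^{-\ell}(X)$, so that $\O_{K_\ell}/p$ is the image of $\ol\F_p\lb X_\ell\rb$. Multiply $P$ by a power of $X_\ell$ of valuation $3\epsilon$ to make it integral, and apply Ax's theorem to the entries. We find a matrix $P_0$ over $\ol\F_p(\!(X_\ell)\!)$ with $\val(P-P_0)\geq1/4-O(\epsilon)$.

For small $\epsilon$, the map $Y\mapsto PP_0^{-1}-1+P\varphi(Y)P_0^{-1}$ is a contraction on the matrices with $\val Y\geq1/5$. Let $Y$ be its fixed point, and put $Z'=Z(1+Y)$. Then
\[ \varphi(Z')=Z'P_0,\qquad\varrho(\sigma)\sigma(Z')=Z'G_\sigma\quad\text{with }\val(G_\sigma-1)\geq1/5\quad(\sigma\in I_\ell). \]
The first equation shows that the entries of $Z'$ are separable over $\ol\F_p(\!(X_\ell)\!)$. For $\sigma\in H$, the matrix $\varrho(\sigma)\sigma(Z')$ satisfies the same equation, so $Z'G_\sigma Z'^{-1}$ has entries in $\F_p$. As it is congruent to $1$, we get $G_\sigma=1$.

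The columns of $\varphi^\ell(Z')$ therefore form a basis of $\bD(\Lambda/p)$. In this basis $\varphi$ has matrix $\varphi^\ell(P_0)$, and $\gamma_\ell$ acts trivially modulo $X$. So we can take $h=p^\ell$.
\end{proof}

\subsection{The dimension of the bounded locus}
Let $K/\Q_p$ be finite, and let $\cX$ be the moduli stack of rank $n$ \'etale $(\varphi,\Gamma)$-modules for $K$. Emerton and Gee prove that $\cX_{\rm red}$ is an algebraic stack of finite type over $\F_p$, equidimensional of dimension $[K:\Q_p]n(n-1)/2$ \cite[Thm.~1.2.1]{eg}. If $R^\Box$ is the universal lifting ring of a representation $\Gamma_K\to\GL_n(k)$, then $\Spf R^\Box\to\cX$ is versal \cite[Prop.~3.6.3]{eg}. The pullback of $\cX_{\rm red}$ is defined by a quotient $R^{\rm alg}$ of $R^\Box$ of dimension $n^2+[K:\Q_p]n(n-1)/2$; see also \cite[\S7.4]{llhlm}.

\begin{prop}\label{dimension}
Define $\fa_h\subset R^\Box$ using the induction of the universal lift to $\Gamma_{\Q_p}$. Then for every $h$,
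\[ \dim R^\Box/\fa_h\leq n^2+[K:\Q_p]n(n-1)/2. \]
\end{prop}

\begin{proof}
The local maps from $R^\Box/\fa_h$ to rings $A=k'\lb T\rb$ have Zariski dense image in $\Spec R^\Box/\fa_h$. So it suffices to show that each of them factors through $R^{\rm alg}$. Let $\rho$ be the corresponding representation over $A$, and put $\Lambda_j=\Ind_K^{\Q_p}(\rho/T^j)$. Each $\Lambda_j$ has complexity $\leq h$.

Let $\bD^+(\Lambda)=(\Lambda\otimes\O_{\bE^{\rm sep}})^H$. This is the set of elements of $\bD(\Lambda)$ with bounded $\varphi$-orbit. For a lattice $N$ as in the definition of complexity, comparing pole orders under $\varphi$ gives $X^hN\subset\bD^+(\Lambda)\subset X^{-h}N$. Also, $\gamma^{p^h}-1$ maps $X^aN$ into $X^{a+1}N$ for all $a$. So the modules $M_j=\bD^+(\Lambda_j)$ have the following properties.
\begin{enumerate}
\item[(a)] The image of $M_j\to M_1$ contains $X^{2h}M_1$.
\item[(b)] $X^{(p+2)h}M_j\subset\varphi^*M_j\subset M_j$.
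\item[(c)] $(\gamma^{p^{h+i}}-1)M_j\subset X^{p^i-2h}M_j$ for all large $i$, uniformly in $j$.
\end{enumerate}
Let $\bE_K$ be the field of norms of $K(\mu_{p^\infty})$. From now on let $M_j$ denote instead
\[ M_j=\big((\rho/T^j)\otimes_{\F_p}\O_{\bE_K^{\rm sep}}\big)^{\Gamma_{K(\mu_{p^\infty})}}. \]
By Mackey's formula and unramified descent, $M_j\otimes_{\F_p\lb X\rb}\ol\F_p\lb X\rb$ is functorially a direct summand of $\bD^+(\Lambda_j)$, compatibly with $\varphi$ and an open subgroup of $I_1/H$. So (a)--(c) hold for these modules as well.

Let $M_\infty=\varprojlim M_j$. It has no $T$-torsion, and $M_\infty/TM_\infty$ injects into $M_1$. By (a) and compactness the image is a lattice, so it is free of rank $n$ over $k'\otimes\O_{\bE_K}$. Hence $M_\infty$ is free of rank $n$ over $A\wh\otimes\O_{\bE_K}$. By (b) and compactness, $M_\infty[1/X]$ is an \'etale $\varphi$-module. By (c), the action of $\Gal(K(\mu_{p^\infty})/K)$ on it is continuous for the $X$-adic topology. Its reduction modulo $T^j$ is the $(\varphi,\Gamma)$-module of $\rho/T^j$.

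After descent to the cyclotomic $\Z_p$-extension, which is the convention of \cite{eg}, we obtain a morphism $\Spec A\to\cX$ extending the morphism $\Spf A\to\cX$ given by $\rho$. Since $A$ is reduced, it factors through $\cX_{\rm red}$.
\end{proof}

\section{Absence of geometric points}\label{absence}

\subsection{Introduction}
Let $R=\O\lb y_1,\dots,y_s\rb$, with maximal ideal $\m$, and let $\cV$ be a representation of $\Gamma_{\Q_p}$ on a free $R$-module of rank $m$. Say that a point $x:R\to\O_E$ is \textbf{de Rham modulo $p$} if, after enlarging $E$, the representation $\cV_x$ is congruent modulo $p$ to a de Rham representation $\Gamma_{\Q_p}\to\GL_m(\O_E)$. We construct equations which avoid all such points, and then apply Theorem~\ref{approx}.

\subsection{The local theorem}

\begin{thm}\label{local}
Let $d\leq s$, and suppose that $\dim R/\fa_h\leq d$ for all $h$. Then there are $f_1,\dots,f_d\in\m$, $g\in\m^2$ and $N\geq2$ such that $p,f_1,\dots,f_d$ are part of a regular system of parameters, and
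\begin{equation}\label{loj}
\min\big(\val(p-g(x)),\val f_1(x),\dots,\val f_d(x)\big)<N\val\m(x)
\end{equation}
for every point $x$ which is de Rham modulo $p$.
\end{thm}

\begin{proof}
For each such $x$, fix a de Rham representation $\rho_x$ congruent to $\cV_x$, and put $\eta=\eta(\rho_x)$. Take $h$ and $\epsilon$ from Proposition~\ref{bounded}. Enlarge $E$ so that it contains $\zeta$ and so that $\epsilon e\eta$ is an integer. The point $x$ lifts to $W(k')\lb T\rb$, so that proposition gives
\[ \val\fa_h(x)\geq\epsilon\eta. \]

\textit{Step 1: the functions $f_i$.} Choose $f_1,\dots,f_d\in\m$ successively by prime avoidance, with $f_i$ outside $\m^2+(p,f_1,\dots,f_{i-1})$ and outside the non-maximal minimal primes of $\fa_h+(f_1,\dots,f_{i-1})$. Then $\m^b\subset\fa_h+(f_1,\dots,f_d)$ for some $b\geq1$. We will take $N>b$. So it is enough to treat the set $\mathcal Y$ of those $x$ with $\val f_i(x)>b\val\m(x)$ for all $i$. With $c_1=\epsilon/b$, we have
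\begin{equation}\label{inside}
\val\m(x)\geq c_1\eta\qquad(x\in\mathcal Y).
\end{equation}
It remains to find $g$ such that $\val(p-g(x))\leq c_2\eta$ on $\mathcal Y$, for some constant $c_2$.

\textit{Step 2: the Witt components of $\Phi$.} Take $w$, $j_0$ and $\mathcal T$ from Theorem~\ref{weights}. For $i\in\Z$ and $t\in\mathcal T$, write
\begin{equation}\label{index}
i=t-w(j+\vartheta),\qquad j\in\Z,\quad0\leq\vartheta<1.
\end{equation}
Fix a set $\mathcal J$ of $w$ consecutive integers, so negative that $j\geq j_0$ for all $i\in\mathcal J$ and $t\in\mathcal T$. Let $j_1$ be the largest $j$ which occurs, and put $z_1=\eta_{j_1+1}$.

The function $\Phi(\cV)$ is a power series over $\O[1/p]$ converging on the open unit polydisc. Choose a polynomial $\Phi_0$ such that $\Phi(\cV)-\Phi_0$ has valuation greater than $w+\max\mathcal T$ on the closed polydisc $\val y_a\geq c_1z_1$. In $W(k[Y_1^{1/p^\infty},\dots,Y_s^{1/p^\infty}])[1/p]$, expand
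\[ \Phi_0([Y_1],\dots,[Y_s])=\sum_{i\gg-\infty}p^i[\phi_i]. \]
None of these choices depends on $x$.

Now let $x\in\mathcal Y$ have $\eta\leq z_1$, and let $t$ be attached to $\rho_x$ by Theorem~\ref{weights}. Let $\ol y_a\in k'[T]$ represent $y_a(x)$ modulo $p$, and put
\[ u_i=\frac{\ord_T\phi_i(\ol y_1,\dots,\ol y_s)}{e\eta}\in[0,\infty]. \]
Take a rational number $z$ with $\eta_{j+1}<z<\eta_j$ and $j_0\leq j\leq j_1$, and put $\beta=z/(e\eta)$. There is a map $W(k'[T^{1/p^\infty}])\to\O_\cA$ sending $[T^\lambda]$ to $T^\lambda$. Under it,
\[ \val\sum p^i[\alpha_i]=\min_i(i+\beta\ord_T\alpha_i), \]
because terms of equal valuation have different leading powers of $T$. By \eqref{inside}, the point $([\ol y_1],\dots,[\ol y_s])$ lies in the closed polydisc above. The specialization of $\cV$ at this point is a companion of $\rho_x$. Theorem~\ref{weights}(2) therefore gives
\[ \min_i(i+u_iz)=t-wj+wp^jz. \]
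Only finitely many $i$ can attain the minimum, so one of the affine functions on the left equals the one on the right. Thus $u_{t-wj}=wp^j$. Letting $z$ tend to $\eta_{j+1}$ shows that $u_i\geq wp^j(1+\vartheta(p-1))$ for $i$ as in \eqref{index}. In summary, for $i\in\mathcal J$,
\begin{equation}\label{convex}
p^{i/w}u_i\geq wp^{t/w}\cdot\frac{1+\vartheta(p-1)}{p^\vartheta},\qquad\text{with equality if }\vartheta=0.
\end{equation}

\textit{Step 3: a function whose valuation is known.} By strict convexity of $p^\vartheta$, there is $\lambda>1$ such that the fraction in \eqref{convex} is at least $\lambda$ for $\vartheta=1/w,\dots,(w-1)/w$. For $i\in\mathcal J$, choose positive integers $n_i$ such that $\phi_i^{n_i}\in k[Y_1,\dots,Y_s]$ and
\[ \max_in_ip^{-i/w}<\lambda\min_in_ip^{-i/w}. \]
Let $g_0\in R$ lift $\sum_{i\in\mathcal J}\phi_i^{n_i}(y_1,\dots,y_s)$. Exactly one $i\in\mathcal J$ has $\vartheta=0$, and by \eqref{convex} it is the unique index minimizing $n_iu_i$. The minimum is a positive integer $m_t$ which depends only on $t$. Hence there is $\eta_*>0$ such that
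\begin{equation}\label{g0}
\val g_0(x)=m_t\eta\qquad\text{for all }x\in\mathcal Y\text{ with }\eta<\eta_*.
\end{equation}
It suffices to take $\eta_*\leq z_1$ with $m_t\eta_*\leq1$ for all $t$. If there is such an $x$, then $g_0\in\m$. If there is none, replace $g_0$ by $0$.

\textit{Step 4: the function $g$.} Choose a prime number $q>p$ with $qc_1\eta_*>1$, and put $g=g_0^q$. Let $x\in\mathcal Y$. If $\eta\geq\eta_*$, then $\val g(x)>1$ by \eqref{inside}, so $\val(p-g(x))=1\leq\eta/\eta_*$. If $\eta<\eta_*$, then $\val g(x)=qm_t\eta$ by \eqref{g0}. This is not equal to $1$, because $1/\eta$ has the form $p^a(p-1)$ and is prime to $q$. Hence $\val(p-g(x))\leq qm_t\eta$. This is the bound required in Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{localintro}]
By Proposition~\ref{dimension}, Theorem~\ref{local} applies to the induction of the universal lift. Put $f_0=p-g$. At a common zero $x$ of the $f_i'$ we have $\val f_i(x)\geq N\val\m(x)$ for all $i$. So \eqref{loj} fails, and $x$ is not de Rham.
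\end{proof}

\subsection{The global theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For $v\mid p$, let $R_v$ be a hull for the deformations of $\ol\rho|_{\Gamma_{F_v}}$ with determinant $\nu$, with versal lift $\rho_v$. Put $h_v=h^0(\Gamma_{F_v},\g^0)$. By hypothesis (2), $R_v$ is a power series ring over $\O$ in $h_v+[F_v:\Q_p](n^2-1)$ variables. Let
\[ R_p=\wh\bigotimes_{v\mid p}R_v=\O\lb y_1,\dots,y_s\rb,\qquad\cV=\bigoplus_{v\mid p}\Ind_{F_v}^{\Q_p}\rho_v. \]

The lifts of $\ol\rho|_{\Gamma_{F_v}}$ whose determinant agrees with $\nu$ on inertia are classified by a power series ring over $R_v$ in $n^2-h_v$ variables. These variables record a conjugation and an unramified twist, and neither operation changes complexity. Proposition~\ref{dimension} therefore gives $\dim R_v/\fa_h\leq h_v+[F_v:\Q_p]n(n-1)/2$. So for all $h$,
\[ \dim R_p/\fa_h\leq d:=\sum_{v\mid p}h_v+[F:\Q]\frac{n(n-1)}2,\qquad\text{and}\qquad s-d=r+l_0. \]

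Take $f_1,\dots,f_d$, $g$ and $N$ from Theorem~\ref{local}, and complete $p,f_1,\dots,f_d$ to a regular system of parameters $p,f_1,\dots,f_s$. Since $\ol\rho$ is not odd, we have $l_0\geq1$, and so $s-r-1\geq d$. Put
\[ B=R_p/(p-g,f_1,\dots,f_{s-r-1}). \]
This ring is regular of dimension $r+1$, and $p\in\m_B^2$. If $p=0$ in $B$, replace $g$ by $g+f_s^N$. This does not affect \eqref{loj}, and it makes $p$ nonzero in $B$.

Apply Theorem~\ref{approx} to $B$, $N$ and the images of the $\rho_v$. We obtain a component $\Spec R$ of some $\Spec R_S$, regular and flat of relative dimension $r$. By versality, the map $R_p\to B/\m_B^N\cong R/\m_R^N$ lifts to a map $R_p\to R$ which induces the restrictions of the universal deformation at all $v\mid p$. This map is surjective because $N\geq2$, and it sends $p-g,f_1,\dots,f_d$ into $\m_R^N$. Hence every point of $R$ gives a point of $R_p$ at which \eqref{loj} fails. Such a point is not de Rham modulo $p$. Induction and direct sums preserve de Rham representations, so for some $v\mid p$ the local representation is not congruent modulo $p$ to a de Rham representation.
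\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The complement of the other components in $\Spec R_S[1/p]$ is a nonempty open set with no geometric point. This proves the first statement.

For the second, take $\nu$ to be the Teichm\"uller lift of $\det\ol\rho$. As $p\nmid n$, the deformation ring with unrestricted determinant is $R_S\wh\otimes R_1$, where $R_1$ is the deformation ring of the trivial character of $\Gamma_{F,S}$. The product of $\Spec R$ with the identity component of $\Spec R_1$ is an $\O$-flat component. Suppose that one of its points $\rho\otimes\chi$ is geometric. Taking determinants, we see that $\chi^n$ is geometric. The reduction of $\chi$ modulo $p$ has $p$-power order, so $\chi\equiv\chi^{nu}\pmod p$ for some integer $u$. Then $\rho$ is congruent modulo $p$ to the geometric representation $(\rho\otimes\chi)\otimes\chi^{-nu}$. This contradicts the last assertion of Theorem~\ref{mainthm}.
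\end{proof}

\section{Examples}\label{examples}

\begin{eg}\label{e-curve}
Let $p=19$, and let $\ol\rho$ be the representation on the $19$-torsion of the elliptic curve $X_0(11)$. It is surjective \cite[\S5.5]{serre}, and the curve is supersingular at $19$. Let $F$ be any imaginary quadratic field in which $19$ is unramified. Then $[F(\mu_p):F]=p-1$ and $\ol\rho(\Gamma_F)\supseteq\SL_2(\F_p)$. Inertia at $v\mid p$ acts on $\g^0(1)$ through $\omega_2^2$, $\omega_2^{p+1}$ and $\omega_2^{2p}$, where $\omega_2$ is a fundamental character of level two. None of these is trivial, so $H^2(\Gamma_{F_v},\g^0)=0$ by local duality.

Theorem~\ref{mainthm} applies with $\nu=\kappa$ and $r=3$. For suitable $S$, the space $\Spec R_S$ contains the point given by the Tate module of the curve, and it also has a regular component of relative dimension $3$ with no geometric point.
\end{eg}

\begin{eg}
As in \cite[\S9]{childers}, examples in every rank come from the theorem of Moret-Bailly. Let $n\geq2$, and let $k$ be any finite field of characteristic $p>2n^2$. By \cite[Prop.~3.2]{even2}, there are a totally real field $F^+$ in which $p$ splits completely and a surjection $\ol\rho:\Gamma_{F^+}\to\GL_n(k)$ which is trivial at all $v\mid p$. Let $F$ be the compositum of $F^+$ with an imaginary quadratic field in which $p$ splits. Then $\ol\rho|_{\Gamma_F}$ satisfies the hypotheses of Theorem~\ref{mainthm} over the CM field $F$. If $n\geq3$, then $\ol\rho$ also satisfies them over $F^+$.
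\end{eg}

\end{document}
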